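# Dose, not tilts: sharp minimax rates for low-dose tomography of random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ independent random fields is imaged at $r$ tilts, with $s$ pixels per image and noise variance $\sigma^2\gtrsim1$. For the X-ray transform of Sobolev fields in dimension $d\ge3$, and $rs\ge2$, we prove that the minimax risk for the covariance has exact order
$$\min\{1,\ n^{-1}+(nD)^{-\theta}+(nD^2)^{-\theta}\},\qquad D=rs/\sigma^2,$$
with an explicit exponent $\theta$. This holds for every isotropic tilt scheme, including one image per particle. For arbitrary sinogram operators, we improve both covariance theorems of Yun, Caponera and Panaretos, and we prove matching lower bounds in the low-dose regime.

## 1. Setting and previous results

We use the model of Yun, Caponera and Panaretos [YCP]. Let $Y_1,\dots,Y_n$, $n\ge2$, be independent copies of a random element $Y$ of a separable real Hilbert space $\mathbb H$. Put $\mu=EY$, $\Gamma=E\,Y\otimes Y$ and $\Sigma=\Gamma-\mu\otimes\mu$. We observe tilts $R_{ij}$, pixel positions $X_{ijk}$ and
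$$Z_{ijk}=PY_i(R_{ij},X_{ijk})+\sigma_i\varepsilon_{ijk},\qquad j\le r_i,\quad k\le s_{ij}.$$
Here $Pf(u)=\langle f,\varphi(u)\rangle_{\mathbb H}$ for a known bounded map $\varphi$. The tilts are i.i.d., and so are the positions, both with known laws. The errors are standard normal, and all these variables are independent. A design is *balanced* if $r_i=r$, $s_{ij}=s$ and $\sigma_i=\sigma$. Its *dose* per particle is $D=rs/\sigma^2$.

Write $E_u$ for expectation over one design point $u=(R,X)$. The *sinogram norm* is $\|f\|_P^2=E_u\,Pf(u)^2$. Let $(\lambda_j,e_j)$ be the eigenpairs of $\mathcal K=E_u\,\varphi(u)\otimes\varphi(u)$ with $\lambda_j>0$, and assume
$$\lambda_j\asymp j^{-\nu},\qquad \nu>1.$$
In the notation of [YCP], $\nu=2p/(q+1)$. The functions $g_j=\lambda_j^{-1/2}Pe_j$ are orthonormal. Assumption (A) of [YCP] implies
$$\sup_u\sum_{j\le J}g_j(u)^2\lesssim J.\tag{A}$$

Norms of tensors are the induced Hilbert–Schmidt norms. For $\kappa\ge0$, let $\mathcal S_\kappa$ be the class of laws with
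$$E\|Y\|_{\mathbb H}^4\le M,\qquad \Gamma=\mathcal K^\kappa\Theta\mathcal K^\kappa\ \text{ for some }\Theta\text{ with }\|\Theta\|_{\mathbb H}^2\le M.$$
For $\kappa=0$ only the moment condition remains. Given a class and a loss norm, $\mathcal R(\Sigma)=\inf_{\hat\Sigma}\sup E\|\hat\Sigma-\Sigma\|^2$ is the minimax risk, and $\mathcal R(\mu)$ is defined likewise. Implicit constants never depend on $n$, $r_i$, $s_{ij}$ or $\sigma_i$.

**The best previous tomographic bound.** Assume (A) and $r_i\ge2$. Theorems 7.6 and 7.7 of [YCP] bound the squared covariance error, in probability, by
$$\frac1n+\Big(\frac{V_0\log n}{n}\Big)^{\theta},\qquad V_0=\frac1n\sum_i\frac{1+\sigma_i^4}{r_i}.\tag{1}$$
For the sinogram norm on $\mathcal S_0$, the exponent is $\theta=\nu/(\nu+1)$. For the $\mathbb H$-norm on $\mathcal S_\kappa$, $0<\kappa\le\frac12$, it is $\theta_\kappa=2\kappa\nu/(2\kappa\nu+\nu+1)$. No lower bound is given there, and I know of no later improvement for tomography.

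**Directly observed functions.** The logarithm in (1) goes back to Cai and Yuan [CY]. Gupta and Sriperumbudur [GS] remove it when the number of points per curve grows sufficiently. For direct periodic models, the preprint [MV] reports a logarithm-free rate for smooth sample paths, obtained by estimating dyadic blocks over nets of directions. It also reports a logarithmic lower bound above covariance smoothness $1/4$, using a binary observation law. I do not claim these two phenomena as new in that setting.

**Single projections.** Katsevich, Katsevich and Singer [KKS] showed that single projections determine a covariance in three dimensions, because any two frequencies lie in a common central plane. They proved consistency in a fixed finite-dimensional model. See also [AS], and [BBE] for higher moments. These works do not give nonparametric minimax rates.

## 2. New results

Put
$$\Psi_\theta(x)=\min\{1,\ n^{-1}+(x/n)^\theta\}.$$

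### Arbitrary sinogram operators

Define
$$v_i=\frac1{r_i^2}\sum_{j\le r_i}\Big(1+\frac{\sigma_i^2}{s_{ij}}\Big),\qquad V_1=\frac1n\sum_iv_i,\qquad V_2=\frac1n\sum_iv_i^2 .$$

**Theorem 1.** Let all $r_i\ge2$. Without assumption (A), we have $\mathcal R(\mu)\lesssim\Psi_\theta(V_1)$ and $\mathcal R(\Sigma)\lesssim\Psi_\theta(V)$ in each of the following cases.

| Case | Loss | Class | $\theta$ | $V$ |
|---|---|---|---|---|
| (a) | sinogram | $\mathcal S_0$ | $\nu/(\nu+1)$ | $V_1+V_2$ |
| (b) | $\mathbb H$ | $\mathcal S_\kappa$, $0<\kappa<\frac1{4\nu}$ | $\theta_\kappa$ | $V_1+V_2$ |
| (c) | $\mathbb H$ | $\mathcal S_\kappa$, $\kappa>\frac1{4\nu}$ | $\theta_\kappa$ | $V_1+V_2\log(e+n/V_2)$ |

For every balanced design, the reverse inequalities hold with $V_1,V_2$ replaced by $D^{-1},D^{-2}$. Only the logarithm in the lower bound for (c) uses (A). In particular, the rates are exact for balanced designs with $\sigma^2\gtrsim s$.

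Since $V_1+V_2\lesssim V_0$, these bounds are never worse than (1).

### The X-ray transform

For the X-ray transform we remove the restrictions $\sigma^2\gtrsim s$ and $r\ge2$, as well as the independence of the tilts.

Let $d\ge2$, $\alpha>d/2$ and $\Omega=\{z\in\mathbb R^d:|z|\le\frac12\}$. The radius is only a normalization. Take
$$\mathbb H=\{f\in H^\alpha(\mathbb R^d):\operatorname{supp}f\subset\Omega\},\qquad Pf(R,x)=\int f(R^{-1}(x,z_d))\,dz_d .$$
The pixel positions have a density $w$ on $\{x\in\mathbb R^{d-1}:|x|\le\frac12\}$, bounded away from $0$ and $\infty$.

The design is balanced, with $\sigma\ge\sigma_0>0$. The vectors $(R_{i1},\dots,R_{ir})\in SO(d)^r$ are i.i.d. over $i$. Their known law is *isotropic*, meaning that it is unchanged when all entries are multiplied on the right by one fixed rotation. Independent Haar tilts are isotropic. So is a tilt series $R_{ij}=\tilde R_jR_i$, with Haar $R_i$ and arbitrary fixed $\tilde R_j$.

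**Theorem 2.** Consider the class $\mathcal S_0$, and put
$$\theta=\frac{2\alpha}{2\alpha+d+1}\ \text{ for the }L^2\text{ loss},\qquad \theta=\frac{2\alpha+1}{2\alpha+d+1}\ \text{ for the sinogram loss}.$$

1. For every isotropic scheme, $\mathcal R(\mu)\asymp\Psi_\theta(D^{-1})$.
2. Suppose that $d\ge3$ and $rs\ge2$, with any isotropic scheme, or that $d=2$ with $r\ge2$ independent tilts. Then
$$\mathcal R(\Sigma)\asymp\min\Big\{1,\ \frac1n+\Big(\frac{\sigma^2}{nrs}\Big)^{\theta}+\Big(\frac{\sigma^4}{nr^2s^2}\Big)^{\theta}\Big\}.$$
3. If $rs=1$, or if $d=2$ and $r=1$, then $\Sigma$ is not identifiable.

The constants do not depend on the tilt scheme.

In this example $\nu=(2\alpha+1)/d$, so the sinogram exponent is the one in (1). The theorems change three design conclusions that [YCP] draws from (1).

* **The noise threshold is $\sigma^2\asymp r$, not $\sqrt r$.** Under the fixed budget $\sigma^2=r$, $s=1$, bound (1) is $(r\log n/n)^\theta$. The true rate in case (a) is $n^{-\theta}$ for every $r$.
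* **Pixels matter as much as tilts.** For the X-ray transform with $r=2$, $\sigma=1$ and $s\ge n^{1/\nu}$, bound (1) is $(\log n/n)^\theta$. The true sinogram rate is $1/n$.
* **One tilt suffices when $d\ge3$**, with no loss in rate at equal dose.

Theorem 2 is thus a minimax version, for covariances, of the dose fractionation principle of Hegerl and Hoppe [HH].

**Scope.** As in Section 7 of [YCP], orientations are observed. Our estimators differ from the Tikhonov estimator used there, and they use the design law and the class parameters. At $\kappa=1/(4\nu)$ the upper bound of (c) holds, but I do not decide whether its logarithm is needed. For general operators with $s\gg\sigma^2$, the bounds of Theorem 1 need not match.

## 3. An estimator in sequence space

Fix $\beta>0$ and $\gamma\ge0$, and let $\theta=\beta/(\beta+\gamma+1)$. Let $y$ be a random element of an orthogonal sum $\bigoplus_{a\ge0}\mathcal E_a$ with $\dim\mathcal E_a\le2^{a+1}$. In this section $\mu,\Gamma,\Sigma$ are the moments of $y$, and subscripts $a,b$ denote blocks. We use three hypotheses.

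**(H1)** $\sum_{a,b}2^{\beta(a+b)}\|\Gamma_{ab}\|^2\lesssim1$.

**(H2)** There are blockwise defined statistics $(\hat y^i,G^i)$, independent over $i$, with $G^i=\Gamma+\Delta^i+\Xi^i$ symmetric. The variables $\hat y^i-\mu$, $\Delta^i$ and $\Xi^i$ are centered. For some numbers $v_i>0$, all $L\ge0$ and all $A\in\mathcal E_a\otimes\mathcal E_b$,
$$\sum_{a\le L}E\|\hat y_a^i-\mu_a\|^2+\sum_{a,b\le L}E\|\Delta^i_{ab}\|^2\lesssim1+v_i2^{(\gamma+1)L},$$
$$E\langle A,\Xi^i_{ab}\rangle^2\lesssim v_i^2\,2^{\gamma(a+b)}\|A\|^2 .$$

**(H3)** For some $\epsilon\in(0,\frac12]$, $\operatorname{tr}\Gamma_{aa}\lesssim2^{(1/2-\epsilon-\beta)a}$.

Since $\|\Gamma_{ab}\|^2\le\operatorname{tr}\Gamma_{aa}\operatorname{tr}\Gamma_{bb}$, both (H1) and (H3) follow from
$$\sum_a2^{\beta a}E\|y_a\|^2\lesssim1.\tag{2}$$

**Proposition 3.** Let $V_1,V_2$ be the averages of $v_i,v_i^2$. Under (H1) and (H2), there are estimators with
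$$E\|\hat\mu-\mu\|^2\lesssim\Psi_\theta(V_1),\qquad E\|\hat\Sigma-\Sigma\|^2\lesssim\Psi_\theta\big(V_1+V_2\log(e+n/V_2)\big).$$
If (H3) also holds, the second bound improves to $\Psi_\theta(V_1+V_2)$. The first bound uses only the $\hat y^i$.

*Proof.* For $0<x\le n$, set
$$L=\Big\lfloor\frac{\log_2(n/x)}{\beta+\gamma+1}\Big\rfloor,\qquad T=\frac1n+\frac xn2^{(\gamma+1)L}+2^{-\beta L}.$$
Then $T\lesssim\Psi_\theta(x)$. If a value of $x$ chosen below exceeds $n$, we use the zero estimator, whose risk is $O(1)$.

**Step 1: the mean.** Conjugate $\mu\otimes\mu\preceq\Gamma$ by the weights $2^{\beta a/2}$. With (H1), this gives $\sum_a2^{\beta a}\|\mu_a\|^2\lesssim1$.

Take $x=V_1$ and average the $\hat y^i_a$ for $a\le L$. The variance and the squared bias are $O(T)$. Project the result onto a fixed ball containing every possible $\mu$. This does not increase the error, and it ensures
$$\|\hat\mu\otimes\hat\mu-\mu\otimes\mu\|\lesssim\|\hat\mu-\mu\|.$$
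It therefore remains to estimate $\Gamma$.

**Step 2: the bound with a logarithm.** Take $x=V_1+V_2\log(e+n/V_2)$, so that $(L+1)V_2\lesssim x$. Average the $G^i_{ab}$ for $a+b\le L$, and set the other blocks to zero. The squared bias is $O(2^{-\beta L})$ by (H1). By (H2), the variance is at most a constant times
$$n^{-1}+n^{-1}\big(V_1+(L+1)V_2\big)2^{(\gamma+1)L}\lesssim T.$$

**Step 3: removing the logarithm.** Step 2 retains about $L2^L$ coefficients. A pilot principal component analysis will reduce this number to $O(2^L)$.

Take $x=V_1+V_2$ and split the particles into two halves. Let $G=\Gamma+\Delta+\Xi$ and $G'$ be the averages of the $G^i$ over the two halves. By (H2), for $a+b\le L$,
$$\sum_{a',b'\le L}E\|\Delta_{a'b'}\|^2\lesssim T,\qquad E\langle A,\Xi_{ab}\rangle^2\lesssim T2^{-L}\|A\|^2 .\tag{3}$$
The same bounds hold for $G'$. In particular,
$$E\|G'_{aa}-\Gamma_{aa}\|^2\lesssim T\qquad(a\le L/2).\tag{4}$$

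For $a\le L/2$, put
$$k_a=\lceil2^{(1-\epsilon)a}\rceil,\qquad \delta_a=\min\Big\{\frac{\epsilon a}{4\beta},\ \frac{L-2a}4\Big\}.$$
Let $\Pi_a$ project onto the $k_a$ leading singular vectors of $G'_{aa}$, with $\Pi_a=I$ if $k_a\ge\dim\mathcal E_a$. For $a\le b$, define
$$\hat\Gamma_{ab}=\begin{cases}G_{ab},&a+b\le L-\delta_a,\\ \Pi_aG_{ab},&L-\delta_a<a+b\le L,\\ 0,&a+b>L,\end{cases}$$
and put $\hat\Gamma_{ba}=\hat\Gamma_{ab}^\top$. Diagonal blocks never fall in the middle case.

The zero blocks contribute $O(T)$ to the risk by (H1). The term $\Delta$ contributes $O(T)$ by (3).

The number of retained coefficients is at most a constant times
$$\sum_{a\le L/2}\big(2^{L-\delta_a}+k_a2^{L-a}\big)\lesssim2^L.$$
The $\Pi_a$ are independent of $\Xi$, so (3) shows that $\Xi$ also contributes $O(T)$.

It remains to bound the bias caused by $\Pi_a^\perp=I-\Pi_a$. Condition on the pilot, and let $y,y'$ be fresh independent copies. By Cauchy–Schwarz,
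$$\|\Pi_a^\perp\Gamma_{ab}\|^2=E\big[\langle\Pi_a^\perp y_a,\Pi_a^\perp y_a'\rangle\langle y_b,y_b'\rangle\big]\le\|\Pi_a^\perp\Gamma_{aa}\|\,\|\Gamma_{bb}\| .$$
The best rank-$k$ approximation of the positive matrix $\Gamma_{aa}$ has error at most $\operatorname{tr}\Gamma_{aa}/\sqrt k$. Since $\Pi_aG'_{aa}$ is a best rank-$k_a$ approximation of $G'_{aa}$,
$$\|\Pi_a^\perp\Gamma_{aa}\|\le k_a^{-1/2}\operatorname{tr}\Gamma_{aa}+2\|G'_{aa}-\Gamma_{aa}\| .$$
Also $\|\Gamma_{bb}\|\lesssim2^{-\beta b}$ by (H1). Using (H3), (4) and $2^{-\beta L}\le T$, we obtain
$$\begin{aligned}\sum_{b>L-a-\delta_a}E\|\Pi_a^\perp\Gamma_{ab}\|^2&\lesssim\big(2^{-\beta a-\epsilon a/2}+\sqrt T\big)\,2^{-\beta(L-a-\delta_a)}\\&\le T\big(2^{-\epsilon a/4}+2^{-\beta(L-2a)/4}\big).\end{aligned}$$
The sum over $a\le L/2$ is $O(T)$. ∎

## 4. Upper bounds in Theorem 1

We use Hoeffding's decomposition. The resulting separation of variance terms is standard for directly observed curves; see [ZW]. Write $\operatorname{Av}$ for the average over ordered pairs $h\ne h'$.

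**Lemma 4.** Let $W_1,\dots,W_N$, $N\ge2$, be independent random vectors with means $m_h$ and covariances $S_h$. Put $\tilde W_h=W_h-m_h$ and $\bar m_h=(N-1)^{-1}\sum_{h'\ne h}m_{h'}$. Then
$$U:=\operatorname{Av}W_h\otimes W_{h'}=U^0+U^1+(U^1)^\top+U^2,$$
where
$$U^0=\operatorname{Av}m_h\otimes m_{h'},\qquad U^1=\frac1N\sum_h\bar m_h\otimes\tilde W_h,\qquad U^2=\operatorname{Av}\tilde W_h\otimes\tilde W_{h'}.$$
For orthogonal projections $\Pi,\Pi'$ and any tensor $A$,
$$E\|\Pi U^1\Pi'\|^2=\frac1{N^2}\sum_h\|\Pi\bar m_h\|^2\operatorname{tr}(\Pi'S_h),$$
$$E\langle A,U^2\rangle^2\le\frac4{N^2}\operatorname{Av}\langle A,(S_h\otimes S_{h'})A\rangle .$$

*Proof.* Expand the products. The summands of $U^1$ are independent and centered. In $U^2$, terms from different unordered pairs are uncorrelated. Apply $(x+x')^2\le2x^2+2x'^2$ to the two terms of each pair, and use $N(N-1)\ge N^2/2$. ∎

All computations below involve finitely many blocks at a time. Choose coordinates as follows.

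* In case (a), put $\tilde g_j=g_j$, $\beta=\nu$ and $\gamma=0$.
* In cases (b) and (c), put $\tilde g_j=\lambda_j^{-1/2}g_j$, $\beta=2\kappa\nu$ and $\gamma=\nu$.

Let $y_j=E_u[PY(u)\tilde g_j(u)]$, and let $\mathcal E_a$ consist of the coordinates $2^a\le j<2^{a+1}$. Then $y_j=\lambda_j^{1/2}\langle Y,e_j\rangle$ in case (a), and $y_j=\langle Y,e_j\rangle$ otherwise. The loss is the $\ell^2$ norm in these coordinates. For $\kappa>0$ this uses the fact that $Y\perp\ker\mathcal K$ almost surely.

In case (a), condition (2) holds. In cases (b) and (c), (H1) is the source condition. In case (b), (H3) holds with $\epsilon=\frac12-\beta$, because $\operatorname{tr}\Gamma\le\sqrt M$.

To verify (H2), fix a particle and drop the index $i$. For its $h$-th image, put
$$W_h=\frac1{s_h}\sum_kZ_{hk}\,\tilde g(R_h,X_{hk}).$$
Given $Y$, these $r$ vectors are independent with mean $y$. Jensen's inequality for the signal and independence of the errors give
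$$S_h\preceq E_u\big[\tau_h(u)\,\tilde g(u)\otimes\tilde g(u)\big],\qquad \tau_h(u)=PY(u)^2+\sigma^2/s_h .$$

Let $q_h=1+\sigma^2/s_h$. We have $E\tau_h(u)^2\lesssim q_h^2$ uniformly in $u$, and $E\|y\|^4\lesssim1$. The $\tilde g_j$ are orthogonal with $E_u\tilde g_j^2\lesssim j^\gamma$. Take the expectation over $Y$ first and apply Cauchy–Schwarz. For $A\in\mathcal E_a\otimes\mathcal E_b$ this gives
$$E\big[(1+\|y\|^2)(S_h)_{jj}\big]\lesssim q_hj^\gamma,\qquad E\langle A,(S_h\otimes S_{h'})A\rangle\lesssim q_hq_{h'}2^{\gamma(a+b)}\|A\|^2.$$

Take $\hat y=r^{-1}\sum_hW_h$, $G=U$, $\Xi=U^2$ and $\Delta=y\otimes y-\Gamma+U^1+(U^1)^\top$. Lemma 4, applied conditionally on $Y$, yields (H2) with $v=r^{-2}\sum_hq_h$. Proposition 3 now gives the upper bounds of Theorem 1. ∎

## 5. Geometry of the X-ray transform

We work in $L^2(\mathbb B)$, where $\mathbb B\supset\Omega$ is the unit ball. Both losses make sense on this space. Projecting an estimate onto the closure of $\mathbb H$ in the loss norm can only reduce its error.

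Let $\mathcal V_\ell$ be the space of polynomials of degree at most $\ell$ that are orthogonal to all polynomials of lower degree. Its dimension is $d_\ell=\binom{\ell+d-1}{\ell}$. Write $f_\ell$ for the component of $f$ in $\mathcal V_\ell$, and put
$$|f|_t^2=\sum_\ell(1+\ell)^{2t}\|f_\ell\|^2.$$

**Lemma 5.** For $t\ge0$, $|f|_t\lesssim\|f\|_{H^t(\mathbb R^d)}$. For $f\in L^2(\mathbb B)$ extended by zero,
$$\|f\|_P\lesssim\|f\|_{H^{-1/2}}\lesssim|f|_{-1/2}.$$
If $\operatorname{supp}f\subset\Omega$, then $\|f\|_P\asymp\|f\|_{H^{-1/2}}$.

*Proof.* The operator $\mathcal Df=-\operatorname{div}((I-zz^\top)\nabla f)$ is symmetric on $C^\infty(\overline{\mathbb B})$, since $z^\top(I-zz^\top)=0$ on the sphere. It does not raise degrees, and it multiplies a leading term of degree $\ell$ by $\ell(\ell+d)$. Hence it acts on $\mathcal V_\ell$ as that scalar.

Applying powers of $1+\mathcal D$ proves the first claim for even integers $t$. Interpolation gives all $t\ge0$. Duality at $t=\frac12$ gives $\|f\|_{H^{-1/2}}\lesssim|f|_{-1/2}$.

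The remaining claims follow from the bounds on $w$ and the classical equivalence $\iint|Pf|^2\,dx\,dR\asymp\|f\|^2_{H^{-1/2}}$ for $f$ supported in $\mathbb B$ [N, Theorem II.5.1]. ∎

For a subspace $F\subset\mathbb R^d$, let $Q_F$ be the orthogonal projection of $L^2(\mathbb B)$ onto the functions that depend only on the $F$-component of $z$. It averages over fibers, which are balls.

In coordinates $z=(x,x')\in F\oplus F^\perp$, a monomial of degree $k$ in $x'$ averages to zero if $k$ is odd, and to a multiple of $(1-|x|^2)^{k/2}$ if $k$ is even. So $Q_F$ does not raise degrees. Being self-adjoint, it preserves each $\mathcal V_\ell$. For a hyperplane $F$, counting polynomials in $d-1$ variables gives
$$\operatorname{rank}(Q_F|\mathcal V_\ell)=\tbinom{\ell+d-2}{\ell}\le(1+\ell)^{d-2}.\tag{5}$$
Write $F_R=R^{-1}(\mathbb R^{d-1}\times\{0\})$ and $Q_R=Q_{F_R}$.

The next proposition is the key estimate. It is a quantitative form of the slice observation of [KKS], uniform over all relative tilts.

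**Proposition 6.** There is $c=c(d)>0$ with the following properties.

1. If $R$ is Haar distributed, then $\bar Q:=EQ_R\succeq c/(1+\ell)$ on $\mathcal V_\ell$.
2. If $d\ge3$ and $(R,R')$ is any isotropic pair, possibly with $R=R'$, then
$$E[Q_R\otimes Q_{R'}]\succeq\frac c{(1+\ell)(1+\ell')}\quad\text{on }\mathcal V_\ell\otimes\mathcal V_{\ell'}.$$

*Proof.* **Step 1: ridge polynomials.** The identities in this step are classical; see [P]. For a unit vector $\xi$, let $u_{\ell,\xi}$ be the Gegenbauer ridge polynomial $C_\ell^{d/2}(\xi\cdot z)$, normalized in $L^2(\mathbb B)$.

The marginal weight of $\xi\cdot z$ is proportional to $(1-x^2)^{(d-1)/2}$, and $Q_{\mathbb R\xi}$ does not raise degrees. Hence $u_{\ell,\xi}$ lies in $\mathcal V_\ell$ and spans the range of $Q_{\mathbb R\xi}$ there. Thus
$$Q_{\mathbb R\xi}u_{\ell,\xi'}=\langle u_{\ell,\xi},u_{\ell,\xi'}\rangle\,u_{\ell,\xi}.$$
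Evaluate at $z=\xi$, where the fiber is a point. Since $C_\ell^{d/2}(1)=d_\ell$,
$$\langle u_{\ell,\xi},u_{\ell,\xi'}\rangle=C_\ell^{d/2}(\xi\cdot\xi')/d_\ell .\tag{6}$$

**Step 2: frame bounds.** Let $J_{\ell,F}=E[u_{\ell,\xi}\otimes u_{\ell,\xi}]$, with $\xi$ uniform on the unit sphere of an $m$-dimensional subspace $F$. This operator has trace one. Its nonzero eigenvalues are those of the kernel (6) on $S^{m-1}$ with normalized measure.

For $m\ge2$, Gegenbauer's connection formula [DLMF, 18.18.16] reads
$$C_\ell^{d/2}=\sum_{0\le i\le\ell/2}\frac{(d/2)_{\ell-i}}{(m/2)_{\ell-i}}\cdot\frac{(1+(d-m)/2)_i}{i!}\;\mathcal Z_{\ell-2i}.$$
Here $(x)_i$ is the rising factorial. The function $\mathcal Z_j=\frac{j+\lambda}{\lambda}C_j^\lambda$, $\lambda=(m-2)/2$, is the kernel of the projection onto spherical harmonics of degree $j$. The case $m=2$ is the limit $\lambda\to0$.

For $m=d$ all coefficients equal one. Every nonzero eigenvalue is then $1/d_\ell$, and the trace forces
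$$J_{\ell,\mathbb R^d}=I/d_\ell\quad\text{on }\mathcal V_\ell.\tag{7}$$

For $m=d-1\ge2$, each coefficient is $O(1+\ell)$, because $(x+\frac12)_i/(x)_i\lesssim(1+i)^{1/2}$ for fixed $x>0$. So $\|J_{\ell,F}\|_{\rm op}\lesssim(1+\ell)/d_\ell$. This also holds for $d=2$, $m=1$, where both sides equal one.

The range of $J_{\ell,F}$ lies in that of $Q_F$. Therefore, for every hyperplane $F$,
$$Q_F\succeq c\,\frac{d_\ell}{1+\ell}\,J_{\ell,F}\quad\text{on }\mathcal V_\ell.\tag{8}$$
Averaging (8) over $F$ and using (7) proves part 1.

**Step 3: pairs of directions.** Let $d\ge3$. Given $(R,R')$, draw $\xi,\xi'$ independently and uniformly from the unit spheres of $F_R,F_{R'}$. We claim that the law of $(\xi,\xi')$ dominates a constant multiple of the uniform law on $S^{d-1}\times S^{d-1}$.

Both laws are rotation invariant, and $SO(d)$ acts transitively on pairs with a given inner product. Under the uniform law, $\xi\cdot\xi'$ has density proportional to $(1-x^2)^{(d-3)/2}$. It therefore suffices to bound our density of $\xi\cdot\xi'$ below by a multiple of this function, for each fixed $R,R'$.

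A coordinate of a uniform point on $S^{d-2}$ has density $p(x)\propto(1-x^2)^{(d-4)/2}$ on $(-1,1)$. Let $\mathbf n$ be a unit normal of $F_{R'}$, and put $\varrho^2=1-(\xi\cdot\mathbf n)^2$. Given $\xi$, the variable $\xi\cdot\xi'$ has density $\varrho^{-1}p(x/\varrho)$.

Fix $x\in(-1,1)$. The variable $\xi\cdot\mathbf n$ is distributed as a number in $[0,1]$ times a variable with density $p$. So the event $(\xi\cdot\mathbf n)^2\le(1-x^2)/2$ has probability $\gtrsim(1-x^2)^{1/2}$. On this event,
$$\tfrac12(1-x^2)\le\varrho^2-x^2\le1-x^2/\varrho^2\le1-x^2,$$
and hence $\varrho^{-1}p(x/\varrho)\gtrsim(1-x^2)^{(d-4)/2}$. Multiplying the two bounds proves the claim.

For $A\in\mathcal V_\ell\otimes\mathcal V_{\ell'}$, inequality (8), the claim and (7) now give
$$E\langle A,(Q_R\otimes Q_{R'})A\rangle\gtrsim\frac{d_\ell d_{\ell'}\,E\langle A,u_{\ell,\xi}\otimes u_{\ell',\xi'}\rangle^2}{(1+\ell)(1+\ell')}\gtrsim\frac{\|A\|^2}{(1+\ell)(1+\ell')}.\qquad∎$$

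## 6. Upper bounds in Theorem 2

List the $N=rs$ measurements of one particle as $(R_h,X_h,Z_h)$, so that each tilt appears $s$ times. Write $Q_h=Q_{R_h}$. Define $W_h$ by its action on polynomials:
$$\langle W_h,f\rangle=\frac{Z_h}{w(X_h)}\,(Q_hf)\big(R_h^{-1}(X_h,0)\big).$$

Condition on $Y$ and on all the tilts. The $W_h$ are then independent. Since $Q_hf$ is constant along the rays, the mean of $\langle W_h,f\rangle$ is $\langle Y,Q_hf\rangle$. The chords of $\mathbb B$ over $|x|\le\frac12$ have length at least one, and $|PY|\le\|Y\|_\infty$. Hence
$$m_h=Q_hY,\qquad S_h\preceq\tau Q_h,\qquad \tau=\frac{\sigma^2+\|Y\|_\infty^2}{\inf w}.\tag{9}$$
By Sobolev embedding and $\sigma\ge\sigma_0$, we have $E\tau^2\lesssim\sigma^4$. By Lemma 5 and $\alpha>1$, we have $E|Y|_1^4\lesssim1$.

Let $\mathcal L=\operatorname{Av}E[Q_h\otimes Q_{h'}]$. This known operator preserves each $\mathcal V_\ell\otimes\mathcal V_{\ell'}$ and commutes with transposition. Under the hypotheses of part 2 of Theorem 2,
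$$\mathcal L\succeq\frac{c}{(1+\ell)(1+\ell')}\quad\text{on }\mathcal V_\ell\otimes\mathcal V_{\ell'}.\tag{10}$$
For $d\ge3$ this is Proposition 6. For $d=2$, at least half of the pairs come from different images. Each such pair contributes $\bar Q\otimes\bar Q$, and the other pairs contribute positive operators.

With $U$ as in Lemma 4, define
$$\hat y=\bar Q^{-1}\frac1N\sum_hW_h,\qquad G=\mathcal L^{-1}U,\qquad \Xi=\mathcal L^{-1}U^2,\qquad \Delta=G-\Gamma-\Xi.$$
The tilts are independent of $Y$, so $E\hat y=\mu$ and $EG=\Gamma$. Also $E\Xi=0$. Lemma 4 and Proposition 6, together with (5), (9) and (10), give
$$\begin{aligned}
E\|\hat y_\ell\|^2&\lesssim(1+\ell)^2E\|Y_\ell\|^2+D^{-1}(1+\ell)^d,\\
\sum_{\ell,\ell'}E\|(\mathcal L^{-1}U^0)_{\ell\ell'}\|^2&\lesssim E|Y|_1^4\lesssim1,\\
\sum_{\ell}E\|(\mathcal L^{-1}U^1)_{\ell\ell'}\|^2&\lesssim N^{-1}E\big[\tau|Y|_1^2\big](1+\ell')^d\lesssim D^{-1}(1+\ell')^d,\\
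E\langle A,\Xi\rangle^2&\le4N^{-2}E\tau^2\,\langle A,\mathcal L^{-1}A\rangle\\&\lesssim D^{-2}\sum_{\ell,\ell'}(1+\ell)(1+\ell')\|A_{\ell\ell'}\|^2 .
\end{aligned}$$
The first three bounds use $\|Q_hY_\ell\|\le\|Y_\ell\|$. The last is Lemma 4 with test tensor $\mathcal L^{-1}A$.

Take $t=0$ for the $L^2$ loss and $t=-\frac12$ for the sinogram loss. Rescale all degree-$\ell$ components by $(1+\ell)^t$, and put
$$\mathcal E_a=\bigoplus_{2^a\le(1+\ell)^d<2^{a+1}}\mathcal V_\ell,\qquad\beta=\frac{2(\alpha-t)}d,\qquad\gamma=\frac{1+2t}d .$$
Then $\dim\mathcal E_a\le2^{a+1}$, and Lemma 5 gives (2). Moreover,
$$\sum_{(1+\ell)^d<2^{L+1}}(1+\ell)^{d+2t}\lesssim2^{(\gamma+1)L}.$$
So the four bounds above give (H2) with $v_i=1/D$.

By Lemma 5, the loss is dominated by $|\cdot|_t$. Proposition 3 therefore gives the upper bounds of Theorem 2, with $\theta=2(\alpha-t)/(2\alpha+d+1)$. The bound for the mean does not use (10) or $N\ge2$. ∎

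## 7. Lower bounds

Consider a balanced design. Let $\Phi f\in\mathbb R^N$, $N=rs$, be the vector of noiseless measurements of $f$ on one particle's design. Whatever the dependence between the tilts,
$$E|\Phi f|^2=N\|f\|_P^2,\qquad|\Phi f|^2\lesssim N\|f\|_{\mathbb H}^2 .$$
Below, $\zeta,\zeta_0,\zeta_1,\dots$ are independent standard normal variables. In any inner product space,
$$\|f\otimes f-f'\otimes f'\|^2=\tfrac12\|f+f'\|^2\|f-f'\|^2+\tfrac12\langle f+f',f-f'\rangle^2.\tag{11}$$

**Lemma 7.** Let $Y^0$ be centered Gaussian and independent of $\zeta$. The Kullback–Leibler divergence between the data laws under $Y=\zeta f+Y^0$ and $Y=\zeta f'+Y^0$ is at most
$$\min\Big\{\frac n{2\sigma^2}E|\Phi(f-f')|^2,\ \ \frac n{2\sigma^4}E\big[|\Phi(f+f')|^2\,|\Phi(f-f')|^2\big]\Big\}.$$

*Proof.* Revealing $\zeta$ and $Y^0$ can only increase the divergence. This gives the first bound.

Given the design, one particle's data are centered Gaussian with covariance $S$ or $S'$, both $\succeq\sigma^2I$. Their symmetrized divergence is
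$$\tfrac12\operatorname{tr}\big[S'^{-1}(S-S')S^{-1}(S-S')\big]\le\frac{\|S-S'\|^2}{2\sigma^4}.$$
Now apply (11). ∎

We use Assouad's lemma with Pinsker's inequality [T, Chapter 2], in the following form. Let laws be indexed by $\omega\in\{\pm1\}^m$. Suppose the divergence between laws differing in one bit, averaged over $\omega$ and over the bit, is at most $\frac12$. Then every estimator of a uniformly drawn $\omega$ has expected Hamming error at least $m/4$.

### 7.1 The polynomial terms

Let $\|\cdot\|$ be the loss norm, and put $\|f\|_*=\|\mathcal K^{-\kappa}f\|_{\mathbb H}$. Keep the values of $\beta,\gamma$ from the upper bounds. For every $m\ge1$ there is an $m$-dimensional subspace on which
$$\|\psi\|_*^2\lesssim m^\beta\|\psi\|^2,\qquad\|\psi\|_P^2\lesssim m^{-\gamma}\|\psi\|^2.\tag{12}$$

For Theorem 1, take the span of $e_{m+1},\dots,e_{2m}$.

For Theorem 2, fix a nonzero $\chi\in C_c^\infty(\mathbb B)$. Take the span of $m$ functions $(\partial_1\chi)(\Lambda(z-z_j))$ with disjoint supports in $\Omega$, where $\Lambda\asymp m^{1/d}$. On this span,
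$$\|\psi\|_{H^t}\lesssim\Lambda^t\|\psi\|_{L^2}.$$
For integers $t\ge0$ this follows by scaling. For $t=-1$ it follows by writing $\psi$ as a derivative. Interpolation gives all $t\ge-1$. Since $\|\psi\|_{L^2}^2\le\|\psi\|_{H^{1/2}}\|\psi\|_{H^{-1/2}}$, Lemma 5 gives $\|\psi\|_P\asymp\Lambda^{-1/2}\|\psi\|_{L^2}$. This proves (12).

Fix $f_0$ with $\|f_0\|>0$ and $\|f_0\|_*$ small. Let $\psi_1,\dots,\psi_m$ be a basis of the subspace, orthonormal for the loss. Put
$$f_\omega=f_0+\eta\,m^{-(\beta+1)/2}\sum_j\omega_j\psi_j .$$
For a small constant $\eta$, (12) shows that the laws of $\zeta f_\omega$ lie in $\mathcal S_\kappa$. Also $\|f_\omega+f_{\omega'}\|\ge\|f_0\|$. By (11), the covariances $\Sigma_\omega=f_\omega\otimes f_\omega$ satisfy
$$\|\Sigma_\omega-\Sigma_{\omega'}\|^2\gtrsim\eta^2m^{-\beta-1}\operatorname{Ham}(\omega,\omega').$$

By Lemma 7 and (12), neighboring laws have divergence $\lesssim\eta^2n\min(D,D^2)\,m^{-(\beta+\gamma+1)}$. Take
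$$m=\big\lceil(n\min(D,D^2))^{1/(\beta+\gamma+1)}\big\rceil.$$
Apply Assouad's lemma to the index of the $\Sigma_\omega$ nearest to $\hat\Sigma$. This gives
$$\mathcal R(\Sigma)\gtrsim m^{-\beta}\gtrsim\min\{1,\ (nD)^{-\theta}+(nD^2)^{-\theta}\}.$$
The same argument with deterministic $Y=f_\omega$ gives $\mathcal R(\mu)\gtrsim\min\{1,(nD)^{-\theta}\}$.

Finally, compare $\zeta f_0$ with $(1+n^{-1/2})^{1/2}\zeta f_0$, and with $(\zeta+n^{-1/2})f_0$. Even for fully observed fields, the divergences are at most $\frac12$. In the first pair the covariances differ by order $n^{-1/2}$, and in the second pair the means do. Hence both risks are $\gtrsim1/n$.

### 7.2 The logarithm in Theorem 1(c)

Now $\beta=2\kappa\nu>\frac12$, $\gamma=\nu$, and (A) holds. Let $L\ge1$ be the least integer with
$$L\,2^{(\beta+\gamma+1)L}\ge nD^2.$$
Put $I_a=\{j:2^a\le j<2^{a+1}\}$. For $0\le a<L/2$ and $j\in I_a$, define
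$$f_j=c_a\Big(\lambda_j^\kappa e_j+2^{-(L-a)/2}\sum_{k\in I_{L-a}}\omega_{jk}\lambda_k^\kappa e_k\Big),\qquad c_a^4=\frac{\eta}{L2^a}.$$
There are $m=\lceil L/2\rceil2^L$ signs $\omega_{jk}$. Let $Y_\omega=\sum_j\zeta_jf_j$.

**Membership in the class.** Since $\beta>\frac12$,
$$E\|Y_\omega\|_{\mathbb H}^2\lesssim\sqrt\eta\sum_a2^{(1/2-\beta)a}\lesssim\sqrt\eta.$$
Gaussianity then gives $E\|Y_\omega\|_{\mathbb H}^4\lesssim\eta$.

We have $\|\Theta_\omega\|^2=\sum_{j,j'}\langle\mathcal K^{-\kappa}f_j,\mathcal K^{-\kappa}f_{j'}\rangle^2$. Its average over $\omega$ is at most
$$\sum_{a<L/2}c_a^4\big(4\cdot2^a+2^{2a}2^{-(L-a)}\big)\le5\eta.$$
For small $\eta$, Markov's inequality shows that at least $7/8$ of these laws lie in $\mathcal S_\kappa$.

**Divergence.** Flipping $\omega_{jk}$ changes only $f_j$, say to $f_j'$. The quantity $|\Phi(f_j-f_j')|^2$ depends neither on $\omega$ nor on $j\in I_a$. Its expectation is $\lesssim Nc_a^22^{-(\beta+\gamma+1)(L-a)}$.

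For each design point $u$, the average of $P(f_j+f'_j)(u)^2$ over $\omega$ and $j\in I_a$ is at most
$$4c_a^2\Big(2^{-a}\sum_{j\in I_a}\lambda_j^{2\kappa+1}g_j(u)^2+2^{-(L-a)}\sum_{k\in I_{L-a}}\lambda_k^{2\kappa+1}g_k(u)^2\Big).$$
By (A), this is $\lesssim c_a^22^{-(\beta+\gamma)a}$. By Lemma 7, the average divergence is therefore
$$\lesssim\eta\,nD^2L^{-1}2^{-(\beta+\gamma+1)L}\le\eta.$$

**Conclusion.** The entry $\langle e_j,\Sigma_\omega e_k\rangle$ has sign $\omega_{jk}$, and its square is $\asymp\eta L^{-1}2^{-(\beta+1)L}$. Estimate the signs by those of the entries of $\hat\Sigma$. The average Hamming error is at least $m/4$, and laws outside $\mathcal S_\kappa$ account for at most $m/8$ of it. Hence
$$\mathcal R(\Sigma)\gtrsim2^{-\beta L}\gtrsim\min\Big\{1,\Big(\frac{\log(e+nD^2)}{nD^2}\Big)^\theta\Big\},$$
where the last step uses the minimality of $L$. This completes the proof of Theorem 1. ∎

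### 7.3 Non-identifiability

**The case $d=2$, $r=1$.** Let $\phi\ne0$ be smooth, radial and supported in $\Omega$. Then $g=P\phi$ does not depend on the tilt. Take
$$Y=\zeta_0(\partial_1^2+\partial_2^2)\phi,\qquad Y'=\zeta_1(\partial_1^2-\partial_2^2)\phi+2\zeta_2\,\partial_1\partial_2\phi .$$
On a detector axis at angle $a$, their projections are $\zeta_0g''$ and $(\zeta_1\cos2a+\zeta_2\sin2a)g''$. These have the same law for every $a$.

**The case $rs=1$.** Let $\phi=(\frac14-|z|^2)_+^k$ for an integer $k>\alpha$. Then $g=P\phi$ is proportional to $(\frac14-|x|^2)^{k+1/2}$. A suitable multiple $\psi$ of $(\frac14-|z|^2)_+^{k+1}$ has $P\psi=(\frac14-|x|^2)g$. Also $\sum_iP(z_i\phi)^2=|x|^2g^2$. Take
$$Y=\zeta_0(\phi/2-\psi),\qquad Y'=\zeta_0\psi+\sum_{i=1}^d\zeta_iz_i\phi .$$
At every design point, both projections are centered Gaussian with variance $(\frac14+|x|^2)^2g^2$.

In each case the data laws agree, while the covariances have different ranks. Multiplying both fields by a small constant puts them in $\mathcal S_0$. This completes the proof of Theorem 2. ∎

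## References

[AS] J. Andén, A. Singer. Structural variability from noisy tomographic projections. *SIAM J. Imaging Sci.* 11 (2018).

[BBE] A. Balanov, T. Bendory, D. Edidin. Group-invariant moments under tomographic projections. arXiv:2604.08330.

[CY] T. T. Cai, M. Yuan. Nonparametric covariance function estimation for functional and longitudinal data. Technical report, 2010.

[DLMF] *NIST Digital Library of Mathematical Functions*, §18.18.

[GS] N. Gupta, B. K. Sriperumbudur. Minimax optimal estimation of mean and covariance functions with spectral regularization. arXiv:2603.18311.

[HH] R. Hegerl, W. Hoppe. Influence of electron noise on three-dimensional image reconstruction. *Z. Naturforsch. A* 31 (1976).

[KKS] E. Katsevich, A. Katsevich, A. Singer. Covariance matrix estimation for the cryo-EM heterogeneity problem. *SIAM J. Imaging Sci.* 8 (2015).

[MV] Manifold-valued functional data analysis: estimation and minimax rates. arXiv:2612.00697.

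[N] F. Natterer. *The Mathematics of Computerized Tomography*. SIAM, 2001.

[P] P. Petrushev. Approximation by ridge functions and neural networks. *SIAM J. Math. Anal.* 30 (1998).

[T] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[YCP] H. Yun, A. Caponera, V. M. Panaretos. Low-dose tomography of random fields and the problem of continuous heterogeneity. arXiv:2507.10220.

[ZW] X. Zhang, J.-L. Wang. From sparse to dense functional data and beyond. *Ann. Statist.* 44 (2016).
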